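# Polynomial bounds for colorings of the Chebyshev space without long monochromatic batons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirova and Sagdeev two-colored $\ell_\infty^n$ so that no isometric copy of a finite subset of the line with gaps at most 1 and diameter at least $5^n$ is monochromatic. We replace $5^n$ by $28n^{2.56}$. The known lower bound is linear, so the true threshold is $n^{\Theta(1)}$. The same method gives a bound $C^n$ for every $n$-dimensional normed space, which solves the general problem they posed. We also reduce their doubly exponential bound for $\ell_1^n$ to $n^{O(\log n)}$, and their bound $n5^n$ for unit progressions in $\ell_p^n$, $1<p<\infty$, to $O(\log n)$.

## 1. Introduction

Let $X$ be a finite-dimensional real normed space. A *chain of length $\Lambda$* in $X$ is a sequence $p_0,\dots,p_k$ such that $\|p_i-p_j\|=|t_i-t_j|$ for some reals
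$$0=t_0<t_1<\dots<t_k=\Lambda,\qquad t_i-t_{i-1}\le 1 .$$
In the language of [1], a chain is an isometric copy of a baton with steps at most 1. It need not be collinear.

For an integer $r\ge2$, call $X$ *$(r,\Lambda)$-colorable* if it has an $r$-coloring in which every chain of length at least $\Lambda$ contains all $r$ colors. Let $k(X)$ be the least $k$ such that some two-coloring of $X$ has no monochromatic isometric copy of $\mathcal B_k=\{0,1,\dots,k\}$. If $X$ is $(2,\Lambda)$-colorable, then $k(X)\le\lceil\Lambda\rceil$.

### Previous results

Erdős, Graham, Montgomery, Rothschild, Spencer and Straus [2] proved that $k(\ell_2^n)\le5$ for all $n$. Kupavskii and Sagdeev [3] showed that avoiding a monochromatic $\mathcal B_k$ in $\ell_\infty^n$ requires at least $(1+1/k)^n$ colors. Hence
$$k(\ell_\infty^n)\ge (2^{1/n}-1)^{-1}=n/\ln 2-O(1). \tag{1}$$

The main theorem of Kirova and Sagdeev [1] is that $\ell_\infty^n$ is $(2,5^n)$-colorable. They remark that their construction can be tuned to give $k(\ell_\infty^n)=O(3^n)$, but that it does not seem to give a subexponential bound. They deduce the following.

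* $k(X)$ is finite for strictly convex $X$, and $k(\ell_p^n)\le n5^n$ for $1<p<\infty$.
* $k(X)\le5^m$ if the unit ball of $X$ is a polytope with $2m$ facets. In particular, $k(\ell_1^n)\le 5^{2^{n-1}}$.

They ask whether $k(X)$ is finite for every $X$ [1, Problem 1]. They also ask whether it is uniformly bounded over the planes whose unit balls are regular polygons. Later work treats related questions [7–10], but I know of no improvement of these bounds and no answer to these two questions.

### New results

Let $\alpha=2.556\ldots$ be the positive solution of $5^{-1/\alpha}+7^{-1/\alpha}=1$.

**Theorem 1.** For all $n\ge1$ and $r\ge2$, the space $\ell_\infty^n$ is $(r,14rn^{\alpha})$-colorable. In particular, there is a two-coloring of $\ell_\infty^n$ with no monochromatic chain of length at least $28n^\alpha$.

Together with (1), this gives $k(\ell_\infty^n)=n^{\Theta(1)}$. A space whose unit ball is a polytope with $2m$ facets embeds isometrically in $\ell_\infty^m$. So the bound $5^m$ for such spaces improves to $\lceil 28m^\alpha\rceil$.

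**Theorem 2.** For every $r\ge2$, every $n$-dimensional normed space is $(r,100r\cdot625^n)$-colorable.

This answers both questions above affirmatively.

**Theorem 3.** Let $d=\lceil\log_2n\rceil$. For every $r\ge2$, the space $\ell_1^n$ is $(r,r\cdot10^{(d+1)^2})$-colorable. In particular, $k(\ell_1^n)\le n^{O(\log n)}$.

**Theorem 4.** Let $X$ be an $n$-dimensional normed space and let $m\ge\max(600,12\log_2n)$ be an integer. Then $X$ has a two-coloring with no monochromatic progression $x,x+z,\dots,x+(m-1)z$ with $\|z\|=1$. In particular, $k(X)=O(\log n)$ uniformly over strictly convex $X$.

The colorings in Theorems 1–3 are explicit. Like the coloring in [1], they consist of bands between level sets of a Lipschitz function. The construction in [1] adds one coordinate at a time and loses a constant factor each time. Here we *merge* two coordinates into one function that behaves like a coordinate at a smaller scale. Merges can be arranged in a binary tree, so the constant factor is lost only $O(\log n)$ times.

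Theorem 4 has a separate proof. It uses the spherical colorings of [2] and the random method of Conlon and Fox [5] and Conlon and Wu [6].

## 2. From Lipschitz functions to colorings

All curves are defined on compact intervals. For a continuous real function $u$, write $\operatorname{osc}u=\max u-\min u$.

A *geodesic of length $L$* is an isometric embedding $\gamma:[0,L]\to X$. Every chain of length $\Lambda$ lies on a geodesic of length $\Lambda$ with $\gamma(t_i)=p_i$. Indeed, linear interpolation gives a 1-Lipschitz curve on $[0,\Lambda]$ whose endpoints are at distance $\Lambda$, and such a curve is isometric by the triangle inequality.

Let $\gamma$ be a geodesic of length $L$. Choose a linear functional $\varphi$ of norm 1 with $\varphi(\gamma(L)-\gamma(0))=L$. Then
$$\varphi(\gamma(t)-\gamma(s))=t-s\qquad(0\le s\le t\le L), \tag{2}$$
because $\varphi\circ\gamma$ is 1-Lipschitz and increases by $L$ on $[0,L]$. We use two special cases.

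* In $\ell_\infty^n$ we may take $\varphi(x)=\pm x_i$. So some coordinate of $\gamma$ is affine with slope $\pm1$ (compare [4] and [1, Lemma 1]).
* In $\ell_1^n$ we may take $\varphi(x)=\sum\varepsilon_ix_i$ with $\varepsilon_i=\pm1$. By (2), every forward increment $z$ of $\gamma$ satisfies $\sum\varepsilon_iz_i=\sum|z_i|$. So every coordinate of $\gamma$ is monotone.

Throughout, "monotone" is meant in the weak sense.

**Lemma 5.** Suppose that $f:X\to\mathbb R$ is 1-Lipschitz and that $\operatorname{osc}(f\circ\gamma)\ge1$ for every geodesic $\gamma$ of length $L$. Then $X$ is $(r,rL)$-colorable for every $r\ge2$.

*Proof.* The function $g(x)=rf(x/r)$ is 1-Lipschitz. Give $x$ the color $\lfloor g(x)\rfloor\bmod r$. Take a chain of length at least $rL$, and let $\gamma$ be its interpolating geodesic. The curve $t\mapsto\gamma(rt)/r$ is a geodesic of length at least $L$, so $\operatorname{osc}(g\circ\gamma)\ge r$.

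Suppose that the chain misses color $j$. Then the values $g(p_i)$ avoid the intervals $[j+hr,j+hr+1)$ for all $h\in\mathbb Z$. Consecutive values differ by at most 1, so they cannot lie on opposite sides of such an interval. Hence all the values lie in one half-open interval of length $r-1$, and
$$\max_i g(p_i)-\min_i g(p_i)<r-1 .$$
Every point of $\gamma$ is within distance $1/2$ of some $p_i$. Therefore $\operatorname{osc}(g\circ\gamma)<r$, a contradiction. ∎

## 3. Merging coordinates

Fix $v\in(0,1]$. A 1-Lipschitz function $u:I\to\mathbb R$ *sweeps* an interval $A$ *at speed $v$* if there is a compact interval $J\subseteq I$ such that
$$u(J)=A\quad\text{and}\quad |u(t)-u(s)|\ge v|t-s|\ \text{ for all }s,t\in J .$$
Then $u$ is strictly monotone on $J$, so it also sweeps every compact subinterval of $A$. For $v=1$, the inequality says that $u$ is affine with slope $\pm1$ on $J$.

**Definition.** A *$(v;a,b)$-merger* is a 1-Lipschitz function $\Phi:\ell_\infty^2\to\mathbb R$ with the following property. Whenever $x,y:I\to\mathbb R$ are 1-Lipschitz, and either $x$ sweeps $[0,a]$ or $y$ sweeps $[0,b]$, the function $t\mapsto\Phi(x(t),y(t))$ sweeps $[0,1]$. All sweeps here are at speed $v$.

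The output has the same speed and the same Lipschitz constant as the inputs. This is what makes iteration possible.

**Proposition 6.** Suppose that a $(v;a,b)$-merger exists, where $1<a\le b$. Let $\beta>0$ satisfy $a^{-1/\beta}+b^{-1/\beta}\ge1$. Then for every $m\ge1$ there is a 1-Lipschitz function $f:\ell_\infty^m\to\mathbb R$ with the following property. If $\gamma$ is a 1-Lipschitz curve in $\ell_\infty^m$, and some coordinate of $\gamma$ sweeps an interval of length $2bm^\beta$ at speed $v$, then $\operatorname{osc}(f\circ\gamma)\ge1$.

*Proof.* Let $\Phi$ be the merger. All sweeps in this proof are at speed $v$. Call a 1-Lipschitz function $F:\ell_\infty^M\to\mathbb R$ *$L$-good* if $F\circ\gamma$ sweeps $[0,1]$ for every 1-Lipschitz curve $\gamma$ that has a coordinate sweeping $[0,L]$.

If $F$ is $L$-good and $c>0$, then $z\mapsto cF(z/c)$ is 1-Lipschitz. It turns a sweep of $[0,cL]$ by any coordinate into a sweep of $[0,c]$. To see this, apply the definition to the curve $t\mapsto\gamma(ct)/c$.

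We claim that for every real $L\ge1$ there is an $L$-good function of at least $(L/b)^{1/\beta}$ variables. We use induction on $\lfloor\log_aL\rfloor$.

If $L\le b$, take the identity function of one variable. If $L>b$, then $1<L/b\le L/a$. By induction there are an $(L/a)$-good function $F'$ and an $(L/b)$-good function $F''$ with the stated numbers of variables. On disjoint sets of variables, put
$$F(z',z'')=\Phi\big(aF'(z'/a),\ bF''(z''/b)\big).$$
This function is 1-Lipschitz in the maximum norm.

Let $\gamma$ be a 1-Lipschitz curve with a coordinate that sweeps $[0,L]$. Along $\gamma$, both arguments of $\Phi$ are 1-Lipschitz functions of time. If the sweeping coordinate belongs to $z'$, the first argument sweeps $[0,a]$. If it belongs to $z''$, the second argument sweeps $[0,b]$. In both cases $F\circ\gamma$ sweeps $[0,1]$, so $F$ is $L$-good. Its number of variables is at least
$$(L/b)^{1/\beta}\big(a^{-1/\beta}+b^{-1/\beta}\big)\ge(L/b)^{1/\beta}.$$
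This proves the claim.

Now take $L=bm^\beta$. Setting surplus variables to zero gives an $L$-good function $F$ of exactly $m$ variables. The map $\tau(s)=\operatorname{dist}(s,2L\mathbb Z)$ is 1-Lipschitz, and it maps each interval $[jL,(j+1)L]$, $j\in\mathbb Z$, isometrically onto $[0,L]$. Every closed interval of length $2L$ contains one of these intervals. Hence
$$f(z)=F(\tau(z_1),\dots,\tau(z_m))$$
has the required property. ∎

## 4. The maximum norm

**Lemma 7.** There is a $(1;5,7)$-merger.

*Proof.* Define two subsets of the plane:
$$\begin{aligned}
Z_0={}&\big(\{1\}\times[2,\infty)\big)\cup\big(\{5\}\times(-\infty,6]\big)\\
&\cup\big((-\infty,3]\times\{0\}\big)\cup\big([1,3]\times\{2,4\}\big)\cup\big([1,\infty)\times\{6\}\big),\\[1mm]
Z_1={}&\big(\{0\}\times[1,\infty)\big)\cup\big(\{4\}\times(-\infty,5]\big)\\
&\cup\big((-\infty,4]\times\{1\}\big)\cup\big([2,4]\times\{3,5\}\big)\cup\big([2,\infty)\times\{7\}\big).
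\end{aligned}$$
They form two interlocking combs. The table shows which of them contains each integer point of $[0,5]\times[0,7]$.

```
y=7    1 0 1 1 1 1
y=6    1 0 0 0 0 0
y=5    1 0 1 1 1 0
y=4    1 0 0 0 1 0
y=3    1 0 1 1 1 0
y=2    1 0 0 0 1 0
y=1    1 1 1 1 1 0
y=0    0 0 0 0 1 0

   x = 0 1 2 3 4 5
```

The two sets are disjoint, and each is a union of closed edges of the integer grid. So their $\ell_\infty$-distance is at least 1. Hence
$$\Phi(p)=\min\{1,\operatorname{dist}_\infty(p,Z_0)\}$$
is 1-Lipschitz, equals 0 on $Z_0$, and equals 1 on $Z_1$.

Let $x,y$ be 1-Lipschitz, and put $P(t)=(x(t),y(t))$. It suffices to find a time $t$ such that one of $P(t),P(t+1)$ lies in $Z_0$ and the other lies in $Z_1$. The 1-Lipschitz function $\Phi\circ P$ then passes between 0 and 1 in unit time, so it sweeps $[0,1]$ at speed 1.

*Suppose that $x$ sweeps $[0,5]$.* After translating and possibly reversing time, $x(t)=t$ on $[0,5]$.

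* If $y(1)\ge2$, then $y(0)\ge1$. So $P(0)\in Z_1$ and $P(1)\in Z_0$.
* If $y(1)<2$, then $y(4)<5$ and $y(5)<6$. So $P(4)\in Z_1$ and $P(5)\in Z_0$.

*Suppose that $y$ sweeps $[0,7]$.* We may likewise assume that $y(t)=t$ on $[0,7]$. Let $j$ be the least element of $\{0,2,4,6\}$ with $x(j)\le3$, if there is one.

* If $j=0$, then $x(1)\le4$. So $P(0)\in Z_0$ and $P(1)\in Z_1$.
* If $j\in\{2,4,6\}$, then $x(j-2)>3\ge x(j)$. Hence $2<x(j-1)\le4$ and $1<x(j)\le3$. So $P(j-1)\in Z_1$ and $P(j)\in Z_0$.
* If there is no such $j$, then $x(6)>3$ and $x(7)>2$. So $P(6)\in Z_0$ and $P(7)\in Z_1$. ∎

**Proof of Theorem 1.** Apply Proposition 6 with $(v;a,b)=(1;5,7)$, $\beta=\alpha$ and $m=n$, and let $f$ be the resulting function. By (2), every geodesic $\gamma$ of length $14n^\alpha$ in $\ell_\infty^n$ has a coordinate that sweeps an interval of length $14n^\alpha$ at speed 1. Thus $\operatorname{osc}(f\circ\gamma)\ge1$, and Lemma 5 finishes the proof. ∎

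## 5. Arbitrary norms

For a general norm, finitely many functionals may not suffice to achieve (2) for all geodesics. They do suffice to achieve speed $1/2$, so we construct a merger for that speed.

**Lemma 8.** There is a $(\tfrac12;10,25)$-merger.

*Proof.* Consider the rectangles
$$V_0=[0,1]\times[2,\infty),\qquad V_1=[9,10]\times(-\infty,23],\qquad H_j=A_j\times[2j,2j+1]\quad(0\le j\le12),$$
where $A_0=(-\infty,8]$, $A_{12}=[2,\infty)$, and $A_j=[2,8]$ for $1\le j\le11$. Any two of these rectangles are at $\ell_\infty$-distance at least 1.

On their union $U$, define
$$\Phi(x,y)=x\ \text{ on }V_0,\qquad \Phi(x,y)=x-9\ \text{ on }V_1,\qquad \Phi(x,y)=y-2j\ \text{ on }H_j .$$
This function is 1-Lipschitz on each rectangle and takes values in $[0,1]$, so it is 1-Lipschitz on $U$. Extend it to a 1-Lipschitz function on the plane by McShane's formula $p\mapsto\inf_{q\in U}(\Phi(q)+\|p-q\|_\infty)$.

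*Suppose that $x$ sweeps $[0,10]$ at speed $1/2$.* During the sweep, $y=g(x)$ for a 2-Lipschitz function $g$ on $[0,10]$.

If $g\ge2$ on $[0,1]$, then the part of the sweep with $x\in[0,1]$ lies in $V_0$. Otherwise $g<22$ on all of $[0,10]$, and the part with $x\in[9,10]$ lies in $V_1$. On the part in question, $\Phi$ equals $x$ or $x-9$. So it sweeps $[0,1]$ at speed $1/2$.

*Suppose that $y$ sweeps $[0,25]$ at speed $1/2$.* During the sweep, $x=g(y)$ for a 2-Lipschitz function $g$ on $[0,25]$. Let $j$ be the least index in $\{0,\dots,11\}$ such that $g\le8$ on $[2j,2j+1]$. If there is none, let $j=12$.

If $j\ge1$, then $g>8$ somewhere on $[2j-2,2j-1]$, so $g>8-2\cdot3=2$ on $[2j,2j+1]$. Hence in every case the part of the sweep with $y\in[2j,2j+1]$ lies in $H_j$. There $\Phi=y-2j$, which sweeps $[0,1]$ at speed $1/2$. ∎

**Proof of Theorem 2.** Let $\psi_1,\dots,\psi_m$ be a maximal subset of the dual unit ball with pairwise distances greater than $1/2$. The balls of radius $1/4$ around these points are disjoint and lie in the ball of radius $5/4$. Comparing volumes gives $m\le5^n$. The map $T=(\psi_1,\dots,\psi_m):X\to\ell_\infty^m$ is 1-Lipschitz.

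We have $10^{-1/4}+25^{-1/4}>0.56+0.44=1$. So Proposition 6 applies to the merger of Lemma 8 with $\beta=4$. Let $f:\ell_\infty^m\to\mathbb R$ be the resulting function.

Let $\gamma$ be a geodesic in $X$ of length $L=100\cdot625^n$, and take $\varphi$ as in (2). By maximality, some $\psi_i$ satisfies $\|\psi_i-\varphi\|\le1/2$. For $s\le t$ we get
$$\psi_i(\gamma(t)-\gamma(s))\ge(t-s)-\tfrac12\|\gamma(t)-\gamma(s)\|=\tfrac12(t-s).$$
So the $i$-th coordinate of $T\circ\gamma$ sweeps, at speed $1/2$, an interval of length at least $L/2\ge2\cdot25m^4$. Hence $\operatorname{osc}(f\circ T\circ\gamma)\ge1$. Now apply Lemma 5 to $f\circ T$. ∎

## 6. The Manhattan norm

Along a geodesic in $\ell_1^n$, every coordinate may pause, so no coordinate need have a positive minimum speed. We use monotonicity instead. Say that a continuous function *has at most $N$ pieces* if its domain can be cut into at most $N$ intervals, on each of which the function is monotone.

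Define
$$S(p,q)=\min_{j\in\mathbb Z}\max(p-j,\,q+j)=\tfrac12\big(p+q+\operatorname{dist}(p-q,2\mathbb Z)\big).$$
The two expressions agree because $\max(A,B)=\frac12(A+B+|A-B|)$. The first shows that $S$ is 1-Lipschitz on $\ell_\infty^2$ and nondecreasing in each variable. Put
$$\Psi(x,y)=S\big(\operatorname{dist}(x,8\mathbb Z),\,y\big).$$
This function is also 1-Lipschitz on $\ell_\infty^2$.

**Lemma 9.** Let $x,y$ be continuous monotone functions on a compact interval, with $\operatorname{osc}\Psi(x,y)\le1$. Then $\operatorname{osc}x\le12$ and $\operatorname{osc}y\le12$, and $\Psi(x,y)$ has at most 48 pieces.

*Proof.* Put $p=\operatorname{dist}(x,8\mathbb Z)$, so $0\le p\le4$. The second formula for $S$ gives $\operatorname{osc}(p+y)\le3$. Hence $\operatorname{osc}y\le7$.

Suppose that $\operatorname{osc}x\ge12$. Then the range of $x$ contains $[4j,4j+8]$ for some integer $j$. So $p$ rises by 4 on one time interval and falls by 4 on another. Since $y$ is monotone, $p+y$ changes by at least 4 on one of these intervals, a contradiction.

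Thus $\operatorname{osc}x<12$. The range of $x$ is covered by four intervals of the form $[4j,4j+4]$, so $p$ has at most 4 pieces.

Fix one piece of $p$. If $p$ and $y$ are monotone in the same direction there, then $S(p,y)$ is monotone. Otherwise $p-y$ is monotone, with oscillation at most 11. We can then cut the piece into at most 12 intervals, on each of which $p-y$ stays between two consecutive integers. On each of them $S(p,y)$ equals $p+\text{const}$ or $y+\text{const}$, so it is monotone. In total there are at most $4\cdot12$ pieces. ∎

**Proposition 10.** For each $d\ge0$ there is a 1-Lipschitz function $f_d:\ell_\infty^{2^d}\to\mathbb R$ with the following property. Let $\gamma$ be a continuous curve with all coordinates monotone and $\operatorname{osc}(f_d\circ\gamma)\le1$. Then

1. every coordinate of $\gamma$ has oscillation at most $10^{d^2+d}$;
2. $f_d\circ\gamma$ has at most $96^d$ pieces.

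*Proof.* Take $f_0$ to be the identity. Given $f_d$, put $K=25\cdot96^d$ and
$$f_{d+1}(z',z'')=\Psi\big(Kf_d(z'/K),\,Kf_d(z''/K)\big).$$
This function is 1-Lipschitz. Let $\gamma=(\gamma',\gamma'')$ be a curve on $[0,T]$ satisfying the hypotheses for $d+1$. Put $u=Kf_d(\gamma'/K)$ and $w=Kf_d(\gamma''/K)$.

Let $T'\le T$ be the largest time such that both $u$ and $w$ have oscillation at most $K$ on $[0,T']$. The induction hypothesis applies to $\gamma'/K$ and $\gamma''/K$ on $[0,T']$. So $u$ and $w$ each have at most $96^d$ pieces there. Cut $[0,T']$ into at most $2\cdot96^d$ intervals on which both are monotone.

Lemma 9 applies on each of these intervals. Summing, we see that the oscillations of $u$ and $w$ on $[0,T']$ are at most $24\cdot96^d<K$. By continuity and the maximality of $T'$, we must have $T'=T$.

Lemma 9 also shows that $f_{d+1}\circ\gamma$ has at most $48\cdot2\cdot96^d=96^{d+1}$ pieces. Finally, $K\le10^{2d+2}$. So by the induction hypothesis, each coordinate of $\gamma$ has oscillation at most
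$$K\cdot10^{d^2+d}\le10^{(d+1)^2+(d+1)}.\qquad∎$$

**Proof of Theorem 3.** Restrict $f_d$ to the subspace spanned by the first $n$ coordinates. The restriction is 1-Lipschitz on $\ell_1^n$, since $\|\cdot\|_\infty\le\|\cdot\|_1$.

Let $\gamma$ be a geodesic in $\ell_1^n$ of length $10^{(d+1)^2}$. Its coordinates are monotone, by Section 2. Its length exceeds $n\cdot10^{d^2+d}$, so some coordinate has oscillation greater than $10^{d^2+d}$. By Proposition 10, $\operatorname{osc}(f_d\circ\gamma)>1$. Now apply Lemma 5. ∎

## 7. Collinear unit progressions

**Proof of Theorem 4.** By John's theorem, $X$ has a Euclidean norm $|\cdot|$ with $\|x\|\le|x|\le\sqrt n\,\|x\|$ for all $x$. Put $q=nm^3$. Choose $\xi:\mathbb Z/q\mathbb Z\to\{0,1\}$ uniformly at random, and give $x$ the color $\xi(\lfloor|x|^2\rfloor\bmod q)$.

Let $\|z\|=1$. For integers $t$, the number $|x+tz|^2$ agrees modulo $q$ with a polynomial
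$$Q(t)=at^2+bt+c,\qquad a\in[1,n],\quad b,c\in[0,q).$$
Call $(\lfloor Q(0)\rfloor,\dots,\lfloor Q(m-1)\rfloor)$ the *pattern* of $Q$. Together with $\xi$, it determines the colors of the progression.

*No residue modulo $q$ occurs three times in a pattern.* Suppose that one occurs at $t_1<t_2<t_3$. Put $A=t_2-t_1$ and $B=t_3-t_2$. Then
$$BQ(t_1)-(A+B)Q(t_2)+AQ(t_3)=aAB(A+B).$$
On the left, the integer parts contribute a multiple of $q$. The fractional parts contribute a number of absolute value less than $A+B$, and $A+B<m$. The right side lies in $[A+B,\,nm^3/4]$. So a multiple of $q$ lies in $(0,\,nm^3/4+m)\subset(0,q)$, which is impossible.

Hence each pattern contains at least $m/2$ distinct residues. It is monochromatic with probability at most $2^{1-m/2}$.

*There are at most $8n^3m^{15}$ patterns.* For $t=0,\dots,m-1$ we have $0\le Q(t)<2qm$. In the space of triples $(a,b,c)$, consider the $H=2qm^2$ planes
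$$at^2+bt+c=j,\qquad t=0,\dots,m-1,\quad j=1,\dots,2qm .$$
Increasing $c$ slightly preserves the pattern and moves the triple off all these planes. The pattern is then determined by the region of the arrangement that contains the triple. The number of regions is at most $\sum_{i\le3}\binom Hi\le H^3=8n^3m^{15}$.

So the probability that some pattern is monochromatic is at most $16n^3m^{15}2^{-m/2}$. This is less than 1, because $n^3\le2^{m/4}$ by assumption and $16m^{15}<2^{m/4}$ for $m\ge600$. Thus a suitable $\xi$ exists.

In a strictly convex space, every isometric copy of $\mathcal B_{m-1}$ is a progression of the stated form. This gives the last assertion. ∎

## 8. What remains open

We now have $n/\ln2-O(1)\le k(\ell_\infty^n)\le\lceil28n^{\alpha}\rceil$ with $\alpha<2.56$. The correct exponent remains open. By Proposition 6, any $(1;a,b)$-merger with $a^{-1/\alpha}+b^{-1/\alpha}>1$ would lower the upper bound. It also remains open whether $k(X)$ is polynomial in $\dim X$ for all norms, and whether $k(\ell_p^n)$ is bounded for fixed $1<p<\infty$, as conjectured in [1].
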